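\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bB}{\mathbf B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }

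\title{Exact entropy asymptotics\\ for Hamilton--Jacobi equations depending on space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_t$ be the semigroup of viscosity solutions of $u_t+H(x,\nabla_{\!x}u)=0$ on $\R^N$, with $H$ convex and coercive in the gradient. Consider the Kolmogorov $\eps$-entropy in $\mathbf W^{1,1}$ of the image under $S_T$ of the initial data with given support and Lipschitz bound. Ancona, Cannarsa and Nguyen proved an upper bound of order $\eps^{-N}$ and, for small $T$, a lower bound of the same order. We prove that $\eps^N$ times the entropy converges for every $T>0$, and we give a variational formula for the limit. The limit is positive up to a critical time, from which on the image is a single function. The critical time can be finite, so controllability fails in general for large times. For coverings of the gradients by $\mathbf L^1$ balls, the limit is expressed by an integral of Weyl type.
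\end{abstract}

\section{Introduction}

The Hamilton--Jacobi equation
\begin{equation}\label{HJ}
u_t+H(x,\nabla_{\!x}u)=0,\qquad t\ge0,\quad x\in\R^N,
\end{equation}
has a regularizing effect when $H$ is convex in its second argument. If $L$ is the Legendre transform of $H$, the viscosity solution with Lipschitz datum $u_0$ is given at time $T$ by
\begin{equation}\label{value}
S_Tu_0(x)=\min_{y\in\R^N}\{u_0(y)+c(y,x)\},\qquad
c(y,x)\doteq\min_{\xi(0)=y,\ \xi(T)=x}\int_0^TL(\xi,\dot\xi)\,ds ,
\end{equation}
and this function is locally semiconcave. Hence $S_T$ sends the set
\[
\cL_{[R,M]}\doteq\big\{u_0\in\Lip(\R^N)\ \big|\ \supp u_0\subset I_R,\ \Lip[u_0]\le M\big\},\qquad I_R\doteq[-R,R]^N,
\]
to a compact subset of $\mathbf W^{1,1}_{loc}$. Following a proposal of Lax \cite{Lax}, one measures this compactness by the $\eps$-entropy \cite{KT}.

\begin{definition}
Let $X$ be a totally bounded subset of a normed space $E$. Then $\cH_\eps(X|E)$ is the base $2$ logarithm of the least number of sets of diameter at most $2\eps$ that cover $X$. Using instead closed balls of $E$ of radius $\eps$, we obtain $\cH^\circ_\eps(X|E)$.
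\end{definition}

We work under the \textbf{Standing Assumptions} of \cite{ACN2}:
\begin{itemize}
\item[\bf(H1)] $H\in C^2(\R^N\times\R^N)$, $D^2_pH>0$, and $H(x,p)/|p|\to+\infty$ as $|p|\to\infty$, for each $x$.
\item[\bf(H2)] There are $c_1,c_3,c_4,c_5\ge0$, $c_2>0$ and $\alpha>1$ such that
\[
H\ge-c_1(1+|x|),\qquad \langle p,D_pH\rangle-H\ge c_2|D_pH|^\alpha-c_3,\qquad |D_xH|\le c_4|D_pH|^\alpha+c_5 .
\]
\end{itemize}

For scalar conservation laws with convex flux, the entropy of the solution set has order $1/\eps$, by De Lellis and Golse \cite{DG} and Ancona, Glass and Nguyen \cite{AGN}; see \cite{ABC} for numerical schemes. For uniformly convex $H=H(p)$, Ancona, Cannarsa and Nguyen \cite{ACN1} found the order $\eps^{-N}$, and Bianchini, Dutta and Nguyen \cite{BDN} later weakened the convexity assumption. The closest work to ours is \cite{ACN2}. Its main theorem states that, under {\bf(H1)-(H2)} and for small $\eps$,
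\[
\Gamma^-\eps^{-N}\le\cH_\eps\big(S_T(\cL_{[R,M]})-S_T0\ \big|\ \mathbf W^{1,1}(\R^N)\big)\le\Gamma^+\eps^{-N}.
\]
The upper bound holds for every $T$, and the lower bound for small $T$. Controllability in large time, on which an extension of the lower bound would rest, is left open in \cite[Remark 10]{ACN2}. In all these results the upper and lower constants differ. Exact constants are known for some other classes, such as Sobolev balls in $\mathbf L^2$ \cite{AB}, where spectral methods apply.

Here we close the gap between the two constants and treat all times. Let $u\in S_T(\cL_{[R,M]})$. For almost every $x$, the minimum in \eqref{value} is attained at a single point $y_u(x)$, and the matrix
\begin{equation}\label{Adef}
A_u(x)\doteq D^2_{xx}c(y_u(x),x)-D^2u(x)
\end{equation}
is well defined and nonnegative (Lemma \ref{regular}). It measures by how much $u$ satisfies the semiconcavity constraint imposed by the equation. Set
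\[
G(u)\doteq\{x\ |\ y_u(x)\in\intr I_R,\ A_u(x)>0\},\qquad
\Phi(B)\doteq\big(\|B\|^N\det B\big)^{\frac1{2N+2}},
\]
and $d(y)\doteq\dist(y,\R^N\setminus I_R)$.

\begin{theorem}\label{main}
Assume {\bf(H1)-(H2)} and let $R,M>0$.
\begin{enumerate}
\item[(i)] For every $T>0$, the limit
\[
\Gamma_{[R,M,T]}\doteq\lim_{\eps\to0}\ \eps^N\,\cH_\eps\big(S_T(\cL_{[R,M]})-S_T0\ \big|\ \mathbf W^{1,1}(\R^N)\big)
\]
exists and is finite. It is the maximum over $S_T(\cL_{[R,M]})$ of the functional $\cG$ in \eqref{Gdef}.
\item[(ii)] The time $T^*\doteq\sup\{t\ |\ S_t(Md)\ne S_t(-Md)\}$ belongs to $]0,+\infty]$. If $T<T^*$, then $\Gamma_{[R,M,T]}>0$. If $T\ge T^*$, then $S_T(\cL_{[R,M]})=\{S_T0\}$.
\item[(iii)] There is a constant $C_N$, depending only on $N$, such that
\[
C_N^{-1}J\le\Gamma_{[R,M,T]}\le C_NJ,\qquad
J\doteq\sup_{u\in S_T(\cL_{[R,M]})}\Big(\int_{G(u)}\Phi(A_u)\,dx\Big)^{N+1}.
\]
If $N=1$, then $\Gamma_{[R,M,T]}=\gamma_1J$ for an absolute constant $\gamma_1>0$.
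\end{enumerate}
\end{theorem}

For coverings by balls, the limit is given by an integral in every dimension.

\begin{theorem}\label{weyl}
There is a continuous function $\sigma$ on positive definite matrices, depending only on $N$ and satisfying $C_N^{-1}\Phi\le\sigma\le C_N\Phi$, with the following property. Under {\bf(H1)-(H2)}, for all $R,M,T>0$,
\[
\lim_{\eps\to0}\eps^N\,\cH^\circ_\eps\big(\nabla S_T(\cL_{[R,M]})-\nabla S_T0\ \big|\ \mathbf L^1(\R^N,\R^N)\big)
=\max_{u\in S_T(\cL_{[R,M]})}\Big(\int_{G(u)}\sigma(A_u)\,dx\Big)^{N+1}.
\]
\end{theorem}

\begin{corollary}\label{examples}
\begin{enumerate}
\item[(a)] Let $H=\frac12|p|^2-W(x)$, with $0\le W\in C_c^\infty(\R^N)$ and $W\ge1+M^2/2$ on $I_R$. Then $T^*<+\infty$.
\item[(b)] If $H=H(p)$, then $T^*=+\infty$.
\item[(c)] If $H=\frac12|p|^2$, then $\Gamma_{[R,M,T]}$ is comparable to $(R/T)^N\big(R+\sqrt{MRT}\big)^{N^2}$, with constants depending only on $N$.
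\end{enumerate}
\end{corollary}

In case (a), no nontrivial perturbation of $S_T0$ is reachable for large $T$. So the controllability asked for in \cite[Remark 10]{ACN2} fails in general, and so does the lower bound for all times.

\begin{remark}
The quantities $\sigma$ and $\gamma_1$ are defined by a problem on the unit cube that does not involve $H$. We do not compute their values. For $N\ge2$ we do not know whether $\cG^{1/(N+1)}$ is an integral functional, as its counterpart in Theorem \ref{weyl} is.
\end{remark}

The proof compares the solutions near a given $u$ with a product of model classes $\{D^2w\le B\}$ on small cubes, where $B$ is close to $A_u$. For the model classes, the limit exists by self-similarity and a gluing argument. The upper bound then follows by localization. For the lower bound we show that almost the whole product is reachable. As in \cite{ACN1,ACN2}, the datum is obtained by solving backward in time; see \cite{BCJS,EZ,CPS} for that method. We do not need the backward solution to be smooth, which removes the restriction on $T$. The form of the limit, a power of an integral, is familiar from optimal quantization \cite{Gr}, and Theorem \ref{weyl} uses rate-distortion theory \cite{Be,CK}.

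Section \ref{prelim} contains preliminaries, and Section \ref{model} treats the model classes. The upper bound is proved in Section \ref{upper}. The lower bound and the results stated above are proved in Section \ref{lower}.

\section{Notation and preliminaries}\label{prelim}

We use the following notation:
\begin{itemize}
\item $|E|$ is the Lebesgue measure of $E$, and $\|B\|$ is the operator norm of a matrix $B$;
\item $\|f\|_{\mathbf W^{1,1}}=\int(|f|+|\nabla f|)\,dx$, with the Euclidean norm of $\nabla f$;
\item $I=\,]0,1[^N$, and all cubes have sides parallel to the axes;
\item $D^2w\le B$ means that $w-\frac12\langle Bx,x\rangle$ is concave, a property that is local and preserved by minima;
\item $\cL=\cL_{[R,M]}$, $\cU=S_T(\cL)$, and $\nabla\mathcal F=\{\nabla f\ |\ f\in\mathcal F\}$ for a family $\mathcal F$.
\end{itemize}

\subsection{Covering numbers}

For a nonempty totally bounded $X\subset\mathbf L^1(D,\R^N)$, we omit the ambient space. Clearly
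\begin{equation}\label{compare}
\cH^\circ_{2\eps}(X)\le\cH_\eps(X)\le\cH^\circ_\eps(X).
\end{equation}
A product of such sets is viewed in $\mathbf L^1$ of the disjoint union of the domains, so that distances add. Both entropies are monotone in $X$ and $\eps$, are invariant under translations, and obey these rules:
\begin{itemize}
\item[(E1)] $\cH_{a\eps}(PX)\le\cH_\eps(X)$ if $P$ is linear with norm at most $a$, for instance a restriction;
\item[(E2)] $\cH_{\eps+\eps'}(X\times X')\le\cH_\eps(X)+\cH_{\eps'}(X')$;
\item[(E3)] $\cH_{\eps+\delta}(X)\le\cH_\eps(X')$ if each point of $X$ is within $\delta$ of a point of $X'$;
\item[(E4)] $\cH_\eps(X_1\cup\dots\cup X_n)\le\log_2n+\max_i\cH_\eps(X_i)$.
\end{itemize}
Our arguments for $\cH_\eps(X)$ apply equally to $\cH^\circ_\eps(X)$. The quantities derived from the latter carry the superscript $\circ$. By (E2) and Fekete's lemma, we may define
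\[
\Lambda_\eps(X)\doteq\lim_{n\to\infty}\tfrac1n\cH_{n\eps}(X^n)=\inf_n\tfrac1n\cH_{n\eps}(X^n).
\]
This quantity inherits (E1)--(E3), and $\Lambda_{n\eps}(X^n)=n\Lambda_\eps(X)$. For products of many small factors, $\cH$ and $\Lambda$ almost agree.

\begin{lemma}\label{many}
Let $Z$ be totally bounded and $\eta>0$. There is $n_0$ such that, for $n\ge n_0$, every product $Y=Y_1\times\dots\times Y_n$ of nonempty subsets of $Z$ satisfies
\[
\cH_{t+\eta n}(Y)\le\Lambda_t(Y)+\eta n\qquad\forall\,t>0 .
\]
\end{lemma}

\begin{proof}
Let $\delta=\eta/4$ and let $F$ be a finite $\delta$-net of $Z$. Choose $F_i\subset F$ within Hausdorff distance $\delta$ of $Y_i$, and put $Y'=\prod F_i$. Fix an integer $l>2^{\#F}(1+\delta^{-1}\diam Z)$, and for $n\ge l$ let $k=\lfloor n/l\rfloor$.

Grouping equal factors, write $Y'=W^k\times W'$, where $W$ has at most $2l$ factors and $W'$ has at most $2^{\#F}k$ factors. Then $\diam W'\le\delta n$, and only finitely many sets $W$ can occur. For each of them, $\frac1k\cH_{ks}(W^k)\to\Lambda_s(W)$ uniformly for $s\in\{\delta,2\delta,\dots\}$, since both sides vanish for $s\ge\diam W$. By monotonicity, for large $n$,
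\[
\cH_{k(s+\delta)}(W^k)\le\Lambda_{ks}(W^k)+k\delta\qquad\forall\,s>0 .
\]
Taking $ks=t+\delta n$ and using (E1) and (E3), we get
\[
\cH_{t+4\delta n}(Y)\le\cH_{t+2\delta n}(W^k)\le\Lambda_{t+\delta n}(Y')+\delta n\le\Lambda_t(Y)+\delta n .\qedhere
\]
\end{proof}

\subsection{Semiconcave functions}

For a locally semiconcave $u$, let $\cR(u)$ be the set of points $x_0$ at which $u$ has a second order Taylor expansion and
\[
\nabla u(x)=\nabla u(x_0)+D^2u(x_0)(x-x_0)+o(|x-x_0|)
\]
along the points of differentiability of $u$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, $\cR(u)$ has full measure.

We also use Bronshtein's theorem \cite{Br}: a uniformly bounded and uniformly Lipschitz family of concave functions on a cube has $\delta$-entropy $O(\delta^{-N/2})$ in the uniform norm. Combined with a known interpolation inequality (cf.\ \cite{CCM}), it allows us to neglect sets of small measure.

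\begin{lemma}\label{split}
Let $D\Subset D'$ be open cubes. Let $\mathcal F$ be a family of functions on $D'$ that are uniformly bounded, Lipschitz and semiconcave. There is $C$ such that, for $0<\eps<\theta<1$, one can partition $\mathcal F$ into at most $2^{C(\theta/\eps)^N}$ classes with the following property. If $f,g$ are in the same class and $E\subset D$ is measurable, then
\[
\|f-g\|_{\mathbf L^\infty(D')}\le(\eps/\theta)^2,\qquad \|\nabla f-\nabla g\|_{\mathbf L^1(E)}\le C|E|^{1/2}\eps/\theta .
\]
\end{lemma}

\begin{proof}
After subtracting a fixed quadratic function, Bronshtein's theorem gives a partition with the first property. Let $h=f-g$, and let $0\le\chi\in C_c^\infty(D')$ equal $1$ on $D$. The Laplacians of the elements of $\mathcal F$ have uniformly bounded mass on $\supp\chi$. Hence
\[
\int\chi|\nabla h|^2dx=\frac12\int h^2\Delta\chi\,dx-\int\chi h\,d(\Delta h)\le C\|h\|_{\mathbf L^\infty},
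\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The next lemma selects the cubes on which we shall localize.

\begin{lemma}\label{cubes}
Let $E_1,\dots,E_m$ be disjoint bounded measurable sets, each of measure $\nu>0$. Let $r(\cdot)$ be any positive function on their union, and let $\delta>0$. Then there are $r>0$, $n\ge1$ and $mn$ disjoint open cubes $Q$ of side $r$, with $n$ of them carrying each label $j\in\{1,\dots,m\}$, such that:
\begin{itemize}
\item each cube $Q$ with label $j$ contains a point $x_Q\in E_j$ with $r\le r(x_Q)$;
\item $\nu-\delta\le nr^N\le\nu$ and $\big|\bigcup E_j\setminus\bigcup Q\big|\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the label $j$ to a dyadic cube $Q$ of side $r$ if $|Q\cap E_j|>|Q|/2$ and $r\le r(x)$ for some $x\in Q\cap E_j$. By the Lebesgue density theorem, the indicator of the union of these cubes tends to that of $E_j$ almost everywhere as $r\to0$, hence in $\mathbf L^1$. Discarding cubes of total measure $o(1)$ makes the numbers equal, with $nr^N\le\nu$.
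\end{proof}

\subsection{Hamilton--Jacobi equation}

We recall some facts from \cite[Chapter 6]{CS} and \cite[Sections 2.3 and 3.1]{ACN2}. The Lagrangian is $C^2$ and satisfies
\[
L(x,0)\le c_1(1+|x|),\qquad L(x,q)\ge c_2|q|^\alpha-c_3,\qquad |D_xL(x,q)|\le c_4|q|^\alpha+c_5 .
\]
The function $c$ is locally Lipschitz, and minimizing curves exist. Together with $p=D_qL(\xi,\dot\xi)$, they solve
\begin{equation}\label{ham}
\dot\xi=D_pH(\xi,p),\qquad\dot p=-D_xH(\xi,p).
\end{equation}
The pairs $(\xi,p)$ stay bounded when the endpoints do. Indeed $\int|\dot\xi|^\alpha$ is bounded, hence so are $\xi$, $\int|\dot p|$ and $\min|\dot\xi|$.

A point $y$ attaining the minimum in \eqref{value} will be called a \emph{foot} of $x$ for $u_0$. A minimizing curve from a foot $y$ to $x$ satisfies
\begin{equation}\label{transv}
p(T)\in D^+(S_Tu_0)(x),\qquad |p(0)|\le\Lip[u_0],
\end{equation}
and $p(0)=\nabla u_0(y)$ if $u_0$ is differentiable at $y$.

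The elements of $\cU$ are uniformly bounded, Lipschitz and semiconcave on each bounded set \cite[Proposition 2]{ACN2}. Moreover
\[
c(y,x)\ge c_2T^{1-\alpha}|x-y|^\alpha-c_3T,\qquad c(x,x)\le c_1T(1+|x|).
\]
Hence, uniformly for $u_0\in\cL$, the feet of points in a bounded set are bounded. Also, there is an open cube $\Omega$ such that no $x\notin\Omega$ has a foot in $I_R$. Observe that
\begin{equation}\label{outside}
S_Tu_0(x)=\inf_{y\notin I_R}c(y,x)\qquad\text{if $x$ has a foot outside $I_R$.}
\end{equation}
So all elements of $\cU$ coincide outside $\Omega$, and we regard $\nabla\cU$ as a subset of $\mathbf L^1(\Omega,\R^N)$. Finally, $S_T$ is monotone and nonexpansive for the uniform distance, for which $\cL$, and hence $\cU$, is compact.

We write $c_{xx}=D^2_{xx}c$ and $c_{xy}=D_y\nabla_{\!x}c$. The next lemma is classical in substance. We give a proof because $H$ is only $C^2$.

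\begin{lemma}\label{regular}
Let $u_0\in\cL$, $u=S_Tu_0$ and $x_0\in\cR(u)$.
\begin{enumerate}
\item[(i)] The point $x_0$ has a unique foot $y_0=y_u(x_0)$, which depends only on $u$ and $x_0$. If $u_0^n\in\cL$, $S_Tu^n_0\to u$ uniformly and $x_n\to x_0$, then the feet of $x_n$ for $u_0^n$ tend to $y_0$.
\item[(ii)] The function $c$ is $C^2$ near $(y_0,x_0)$, and $c_{xy}(y_0,x_0)$ is invertible. Moreover $A_u(x_0)\ge0$, and $y_u$ is differentiable at $x_0$ along $\cR(u)$, with
\begin{equation}\label{Dy}
A_u(x_0)=-c_{xy}(y_0,x_0)\,Dy_u(x_0).
\end{equation}
\item[(iii)] For some $\kappa>0$, one has $u_0(y)+c(y,x_0)\ge u(x_0)+\kappa|y-y_0|^2$ for $y$ near $y_0$.
\item[(iv)] If $u_0$ is $C^2$ near $y_0$, then $A_u(x_0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Let $Y(x,p)$ be the position at time $0$ of the solution of \eqref{ham} that equals $(x,p)$ at time $T$. This is a $C^1$ map on an open set. Put $p_0=\nabla u(x_0)$. By \eqref{transv}, the minimizing curve $\xi$ is unique and $y_0=Y(x_0,p_0)$.

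In the situation of (i), a subsequence of $u_0^n$ converges to a datum $\tilde u_0$ with $S_T\tilde u_0=u$. Any limit of feet along it is a foot of $x_0$ for $\tilde u_0$, hence equals $y_0$. This proves (i).

\step2 For $h\in C^1([0,T],\R^N)$ with $h(0)=0$, we have
\[
u(x_0+\tau h(T))\le u_0(y_0)+\int_0^TL(\xi+\tau h,\dot\xi+\tau\dot h)\,ds,
\]
with equality at $\tau=0$. Thus the symmetric bilinear form
\[
\mathcal Q(h,k)=\int_0^TD^2L(\xi,\dot\xi)\big[(h,\dot h),(k,\dot k)\big]\,ds-\langle D^2u(x_0)h(T),k(T)\rangle
\]
is nonnegative on such functions.

Suppose that $D_pY(x_0,p_0)\zeta=0$. Let $(h,\omega)$ be the derivative at $\tau=0$ of the solution of \eqref{ham} with terminal value $(x_0,p_0+\tau\zeta)$. Then $h(0)=h(T)=0$. Differentiating $p=D_qL$ and $\dot p=D_xL$ gives
\[
\mathcal Q(h,k)=\int_0^T\big(\langle\dot\omega,k\rangle+\langle\omega,\dot k\rangle\big)\,ds=\langle\zeta,k(T)\rangle .
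\]
So $\mathcal Q(h,h)=0$. By nonnegativity $\mathcal Q(h,\cdot)=0$, and therefore $\zeta=0$.

It follows that $Y(x,p)=y$ is solved near $(y_0,x_0,p_0)$ by a $C^1$ function $p=\pi(y,x)$. As $(y,x)\to(y_0,x_0)$, the terminal covectors of minimizing curves tend to $p_0$, by boundedness and by the uniqueness of $\xi$. So they equal $\pi(y,x)$. The first variation formula gives $\nabla_{\!x}c=\pi$ and $\nabla_{\!y}c=-p(0)$, which are both $C^1$. Also $c_{xy}=(D_pY)^{-1}$.

Since $u_0(y_0)+c(y_0,\cdot)$ touches $u$ from above at $x_0$, we have $A_u(x_0)\ge0$. The map $y_u(x)=Y(x,\nabla u(x))$ is differentiable at $x_0$. Differentiating $\nabla u(x)=\nabla_{\!x}c(y_u(x),x)$ gives \eqref{Dy}.

\step3 For $y$ near $y_0$ and small $h$, the inequality $u_0(y)\ge u(x_0+h)-c(y,x_0+h)$ gives
\[
u_0(y)+c(y,x_0)-u(x_0)\ge\langle\zeta,h\rangle-C|h|^2,\qquad \zeta=\nabla_{\!x}c(y_0,x_0)-\nabla_{\!x}c(y,x_0).
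\]
Take $h=\zeta/(2C)$. Since $c_{xy}$ is invertible, (iii) follows.

For (iv), expand $u(x_0+\tau h)\le u_0(y_0+\tau k)+c(y_0+\tau k,x_0+\tau h)$ to second order. This gives
\[
\langle A_u(x_0)h,h\rangle+2\langle c_{xy}k,h\rangle+C|k|^2\ge0\qquad\forall\,h,k .
\]
If $A_u(x_0)h=0$, then $\langle c_{xy}k,h\rangle=0$ for all $k$, so $h=0$.
\end{proof}

From now on, $G(u)$ is understood as a subset of $\cR(u)$. It is contained in $\Omega$. We call a compact set $K\subset G(u)$ \emph{regular} for $u_0$ if two conditions hold:
\begin{itemize}
\item $y_u=\mathsf y$ and $Dy_u=D\mathsf y$ on $K$, for some $\mathsf y\in C^1(\R^N,\R^N)$;
\item $u_0$ is differentiable at every point of $y_u(K)$.
\end{itemize}

\begin{lemma}\label{lusin}
Let $u_0\in\cL$ and $u=S_Tu_0$. There are regular sets $K$ with $|G(u)\setminus K|$ arbitrarily small. Moreover, $\det A_u=0$ almost everywhere on $\{y_u\in\partial I_R\}$.
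\end{lemma}

\begin{proof}
A map that is approximately differentiable almost everywhere coincides with a $C^1$ map outside a set of arbitrarily small measure \cite[3.1.16]{Fe}. The derivatives agree at density points of the coincidence set. At such points of $G(u)$, the map $\mathsf y$ is a local diffeomorphism by \eqref{Dy}. Hence those sent to the null set where $u_0$ is not differentiable form a null set. Inner regularity gives $K$.

At a density point of the set where $y_u$ lies in a given face of $I_R$, the range of $Dy_u$ is parallel to that face. The last assertion follows from \eqref{Dy}.
\end{proof}

\section{The $\eps$-entropy of a class of semiconcave functions}\label{model}

For an open cube $Q$ and a symmetric matrix $B>0$, set
\[
\cW(B,Q)\doteq\{w\in C(\R^N)\ |\ \supp w\Subset Q,\ D^2w\le B\},\qquad \cK(B,Q)\doteq\nabla\cW(B,Q)\subset\mathbf L^1(Q,\R^N).
\]
If $Q$ has side $r$, restriction to lines shows that
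\begin{equation}\label{size}
\Lip[w]\le C_N\|B\|\,r,\qquad |w|\le C_N\|B\|\,r^2\qquad\forall\,w\in\cW(B,Q).
\end{equation}
The rescaling $w\mapsto r^2w((\cdot-a)/r)$ maps $\cK(B,I)$ onto $\cK(B,Q)$ and multiplies distances by $r^{N+1}$. For $\bB=(B_1,\dots,B_m)$, put
\[
X(\bB)\doteq\prod_{j=1}^m\cK(B_j,I).
\]
Placing the $m$ unit cubes disjointly in $\R^N$, we view $X(\bB)$ as the set of gradients of a family to which Lemma \ref{split} applies. Subdividing each cube into $k^N$ equal cubes shows that
\begin{equation}\label{selfsim}
X(\bB)\text{ contains a copy of }X(\bB)^{k^N}\text{ with distances multiplied by }k^{-N-1}.
\end{equation}

\subsection{Existence of the limit}

\begin{proposition}\label{limit}
One has
\[
\lim_{\eps\to0}\eps^N\cH_\eps(X(\bB))=\sup_{\eps>0}\eps^N\Lambda_\eps(X(\bB))\doteq\gamma(\bB)<\infty .
\]
\end{proposition}

\begin{proof}
\step1 Write $X=X(\bB)$, and let $\gamma$ be the supremum. By \eqref{selfsim},
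\[
\cH_{\eps/k}(X)\ge\cH_{k^N\eps}(X^{k^N})\ge k^N\Lambda_\eps(X).
\]
Letting $k\to\infty$ and using monotonicity gives $\liminf\eps^N\cH_\eps(X)\ge\gamma$. By Lemma \ref{split}, $\gamma$ is finite.

\step2 Fix $\theta\in\,]0,1[$. Choose a concentric open cube $I'\Subset I$ with $|I\setminus I'|\le\theta^4$, and $\psi\in C_c^\infty(I,[0,1])$ equal to $1$ on $I'$. Choose $a>0$ such that
\begin{equation}\label{achoice}
4a^2\theta^{-2}\|D^2\psi\|_\infty\,\Id\le\theta B_j\qquad\forall\,j.
\end{equation}
For small $\eps$, let $k=\lfloor a/\eps\rfloor$ and divide each unit cube into $k^N$ equal blocks $b$. Denote by $b'$ and $\psi_b$ the copies of $I'$ and $\psi$ in $b$.

Let $\cC$ be one of the classes of Lemma \ref{split}, and fix $\bar w\in\cC$. On the $j$-th cube, the matrix measure $\mu=B_j-D^2\bar w$ is nonnegative, and its trace has mass $\tr B_j$. Call a block of this cube \emph{good} if $\tr\mu(b)\le\theta^{-4}|b|\tr B_j$. The number $n$ of good blocks satisfies
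\[
(1-\theta^4)mk^N\le n\le mk^N .
\]
In the $m$ cubes, the complement $E$ of the union of the good $b'$ has measure at most $2m\theta^4$. Hence $\nabla\cC$ has diameter at most $C\theta\eps$ in $\mathbf L^1(E)$, with $C$ independent of $\theta$ and $\eps$. Setting
\[
Y_b=\{\nabla(w-\bar w)|_{b'}\ |\ w\in\cC\},\qquad Y=\prod_{b\text{ good}}Y_b,
\]
we obtain
\begin{equation}\label{red1}
\cH_{t+C\theta\eps}(\nabla\cC)\le\cH_t(Y)\qquad\forall\,t>0 .
\end{equation}

\step3 For a good block $b=x_b+I/k$ and $w\in\cC$, let $f(z)=k^2(w-\bar w)(x_b+z/k)$. Then $|f|\le a^2/\theta^2$ on $I$. Also $D^2f\le\tilde\mu$, where $\tilde\mu\ge0$ is the rescaling of $\mu$ and $\tr\tilde\mu(I)\le\theta^{-4}\tr B_j$.

Testing the trace of $\tilde\mu-D^2f\ge0$ against $\psi$ bounds the mass of $D^2f$ on $I'$. As $f$ is bounded, $\nabla f$ is bounded in $BV(I')$. So the rescaled sets $Y_b$ lie in a compact subset of $\mathbf L^1(I')$ that is independent of $\eps$, $\cC$ and $b$.

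Apply Lemma \ref{many} and scale back. We have $nk^{-N-1}\le2m\eps/a$ and $n\le ma^N\eps^{-N}$. A sufficiently small choice of $\eta$ therefore gives, for small $\eps$,
\begin{equation}\label{red2}
\cH_{(1+\theta)\eps}(Y)\le\Lambda_\eps(Y)+\theta\eps^{-N}.
\end{equation}

\step4 Choose any $w_b\in\cC$ for each good block, and let $\beta=2(\eps/\theta)^2$. Define
\[
w=\min\{w_b+\beta(1-2\psi_b),\ \bar w\}\quad\text{on each good }b,\qquad w=\bar w\quad\text{elsewhere.}
\]
Since $|w_b-\bar w|<\beta$, we have $w=\bar w$ near $\partial b$ and $w=w_b-\beta$ on $b'$. By \eqref{achoice}, $D^2w\le(1+\theta)B_j$ on the $j$-th cube. Thus $Y$ is contained in a translate of a restriction of $(1+\theta)X$, and
\[
\Lambda_\eps(Y)\le(1+\theta)^N\gamma\,\eps^{-N}.
\]
Together with \eqref{red1}, \eqref{red2} and (E4), this gives, for small $\eps$,
\[
\eps^N\cH_{(1+\theta+C\theta)\eps}(X)\le C\theta^N+\theta+(1+\theta)^N\gamma .
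\]
Letting $\eps\to0$ and then $\theta\to0$ completes the proof.
\end{proof}

The function $\gamma$ is nondecreasing in each matrix, and $\gamma(t\bB)=t^N\gamma(\bB)$. Dividing $\eps$ optimally in (E2) shows that
\begin{equation}\label{subadd}
\gamma(\bB,\bB')^{\frac1{N+1}}\le\gamma(\bB)^{\frac1{N+1}}+\gamma(\bB')^{\frac1{N+1}}.
\end{equation}
Now take disjoint cubes $Q$ of side $r$, with $n$ of them carrying each label $j=j(Q)$. Scaling and the identity $\Lambda_{n\eps}(X^n)=n\Lambda_\eps(X)$ give
\begin{equation}\label{repeat}
\lim_{\eps\to0}\eps^N\cH_\eps\Big(\prod_Q\cK(B_{j(Q)},Q)\Big)=(nr^N)^{N+1}\gamma(\bB).
\end{equation}

\subsection{Dependence on the matrices}

For a single matrix, define $\sigma(B)\doteq\gamma^\circ(B)^{1/(N+1)}$. This function is monotone and homogeneous, hence continuous.

We need the type covering theorem, with the dual expression of the rate-distortion function (see \cite[Section 2.5]{Be} and \cite[Lemma 9.1]{CK}). Let $X_0\subset Z_0$ be finite subsets of a normed space and $t>0$. Then $X_0^n$ can be covered by $2^{n(\mathsf R(t)+o(1))}$ balls of radius $nt$ for the sum norm, with centres in $Z_0^n$, where
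\begin{equation}\label{RD}
\mathsf R(t)=\max_P\,\sup_{s\ge0}\,\min_\pi\Big\{-\sum_{x\in X_0}P(x)\log_2\sum_{z\in Z_0}\pi(z)2^{-s\|x-z\|}-st\Big\}.
\end{equation}
Here $P$ and $\pi$ range over the probability measures on $X_0$ and $Z_0$.

\begin{proposition}\label{density}
The following hold.
\begin{enumerate}
\item[(i)] $\gamma^\circ(\bB)=\big(\sum_j\sigma(B_j)\big)^{N+1}$, and $2^{-N}\gamma^\circ\le\gamma\le\gamma^\circ$.
\item[(ii)] $C_N^{-1}\Phi(B)\le\sigma(B)\le C_N\Phi(B)$.
\item[(iii)] If $N=1$, then $\gamma(\bB)=\gamma_1\big(\sum_j\sqrt{B_j}\big)^2$, where $\gamma_1\doteq\gamma(1)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 For $s>0$, let $2^{F_s(X)}$ be the infimum of the masses of the finitely supported measures $\mu\ge0$ on $\mathbf L^1$ such that
\begin{equation}\label{kraft}
\int2^{-s\|x-z\|}\,d\mu(z)\ge1\qquad\forall\,x\in X.
\end{equation}
Then $F_s\ge0$ is nondecreasing in $s$ and in $X$, and $F_{s/a}(PX)\le F_s(X)$ for $P$ as in (E1). Moreover
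\begin{equation}\label{Fadd}
F_s(X\times X')=F_s(X)+F_s(X').
\end{equation}
Indeed, product measures give ``$\le$''. Conversely, let $\mu$ satisfy \eqref{kraft} for $X\times X'$. For each $x'\in X'$, the first marginal of $2^{-s\|x'-z'\|}\mu$ satisfies \eqref{kraft} for $X$, so its mass is at least $2^{F_s(X)}$. Hence the second marginal of $2^{-F_s(X)}\mu$ satisfies \eqref{kraft} for $X'$.

\step2 We claim that, for all $\eps,\delta>0$,
\begin{equation}\label{dual}
\Lambda^\circ_{\eps+2\delta}(X)\le\sup_{s>0}\{F_s(X)-s\eps\}\le\Lambda^\circ_\eps(X).
\end{equation}
Placing mass $2^{s\eps}$ at each centre of a cover gives $F_s\le\cH^\circ_\eps+s\eps$. Applied to $X^n$, this yields the second inequality.

For the first, let $X_0\subset X$ be a finite $\delta$-net. There is a finite set $Z_0\supset X_0$ such that each $z\in\mathbf L^1$ has some $z'\in Z_0$ with
\[
\|x-z'\|\le\|x-z\|+\delta\qquad\forall\,x\in X_0 .
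\]
Indeed, if $\dist(z,X_0)\ge\diam X_0$, any $z'\in X_0$ will do. For the other $z$, the vectors $(\|x-z\|)_{x\in X_0}$ form a bounded subset of a finite-dimensional space.

Move the atoms of a measure satisfying \eqref{kraft} to $Z_0$, normalize, and use the result as $\pi$ in \eqref{RD}. This gives $\mathsf R(\eps+\delta)\le\sup_{s>0}\{F_s(X)-s\eps\}$, and (E3) proves the claim.

By \eqref{dual} and Proposition \ref{limit},
\[
\gamma^\circ(\bB)=\sup_{\eps,s}\eps^N\big(F_s(X(\bB))-s\eps\big)=\frac{N^N}{(N+1)^{N+1}}\Big(\sup_s s^{-\frac N{N+1}}F_s(X(\bB))\Big)^{N+1}.
\]
By \eqref{selfsim} and \eqref{Fadd}, $F_{k^{N+1}s}(X(\bB))\ge k^NF_s(X(\bB))$. So the last supremum is a limit as $s\to\infty$, and by \eqref{Fadd} it is additive over the factors. With \eqref{compare}, this proves (i).

\step3 For small $\rho$, the cube $I$ contains $n=(1+o(1))\rho^{-N}(\det B)^{-1/2}$ disjoint translates $a+\rho B^{1/2}I$. The map
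\[
w\mapsto\rho^2w\big(B^{-1/2}(\cdot-a)/\rho\big)
\]
sends $\cW(B,I)$ to the elements of $\cW(\Id,I)$ supported in such a translate. Its inverse acts on vector fields with $\mathbf L^1$ norm at most $\rho^{-N-1}(\det B)^{-1/2}\|B\|^{1/2}$. Therefore
\[
n\Lambda^\circ_\eps(\cK(B,I))\le\cH^\circ_{\eps'}(\cK(\Id,I)),\qquad \eps'=(1+o(1))\,\eps\rho\|B\|^{-1/2}.
\]
Letting $\rho\to0$ gives $\gamma^\circ(B)\le\gamma^\circ(\Id)\,\Phi(B)^{N+1}$.

For the lower bound we use bumps, as in \cite{KT,ACN1}. Fix $0\ne\phi\in C_c^\infty(I)$ with $D^2\phi\le\Id$. The class $\cW(B,I)$ contains $n=(1+o(1))\rho^{-N}(\det B)^{1/2}$ disjointly supported translates of $\rho^2\phi(B^{1/2}x/\rho)$, and all their partial sums. Since $\min_{|e|=1}\|\partial_e\phi\|_{\mathbf L^1}>0$, each translate has a gradient of norm at least
\[
C_N^{-1}\rho^{N+1}(\det B)^{-1/2}\|B\|^{1/2}.
\]
By the Gilbert--Varshamov bound, $\{0,1\}^n$ contains $2^{n/8}$ points at mutual Hamming distance at least $n/4$. They give $2^{n/8}$ elements of $\cK(B,I)$ at mutual distance at least $C_N^{-1}\rho\|B\|^{1/2}$, after enlarging $C_N$. This proves (ii).

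\step4 Let $N=1$. By homogeneity and monotonicity, we may assume that $B_j=n_j^2$ with integers $n_j$. Put $n=\sum n_j$. A dilation identifies $\cK(n_j^2,I)$ isometrically with $\cK(1,]0,n_j[)$. Thus $X(\bB)$ contains $\cK(1,I)^n$ and is contained in $\cK(1,]0,n[)$. By \eqref{repeat}, both give the limit $n^2\gamma(1)$.
\end{proof}

\subsection{The limit functional}

Let $u\in\cU$. An \emph{admissible family} for $u$ consists of a number $\nu>0$, disjoint measurable sets $E_1,\dots,E_m\subset G(u)$ with $|E_j|\ge\nu$, and matrices $B_j>0$ with $B_j\le A_u$ on $E_j$. Define
\begin{equation}\label{Gdef}
\cG(u)\doteq\sup\big\{\nu^{N+1}\gamma(B_1,\dots,B_m)\ \big|\ (\nu,E_j,B_j)\text{ admissible for }u\big\},
\end{equation}
with $\cG(u)=0$ if $|G(u)|=0$. Also let $G_0(u)\doteq\{x\in\cR(u)\ |\ y_u(x)\in I_R,\ \det A_u(x)=0\}$.

\begin{lemma}\label{steps}
Let $0<\theta<1$. There are disjoint sets $E_1,\dots,E_m\subset G(u)$ and $E_{m+1},\dots,E_{m'}\subset G_0(u)$, all of the same measure $\nu>0$, that cover $G(u)\cup G_0(u)$ up to measure $\theta^4$, and matrices $B_j>0$ such that
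\[
A_u<B_j\ \text{ on }E_j\ \ (j\le m'),\qquad (1-\theta)B_j\le A_u\ \text{ on }E_j\ \ (j\le m),\qquad \sigma(B_j)\le\theta\ \ (j>m).
\]
Furthermore,
\begin{equation}\label{Gint}
\cG^\circ(u)=\Big(\int_{G(u)}\sigma(A_u)\,dx\Big)^{N+1},\qquad 2^{-N}\cG^\circ(u)\le\cG(u)\le\cG^\circ(u),
\end{equation}
and $\cG(u)=\gamma_1\big(\int_{G(u)}\sqrt{A_u}\,dx\big)^2$ if $N=1$.
\end{lemma}

\begin{proof}
Each matrix $A\ge0$ has a neighbourhood on which the required inequalities hold with one fixed $B$. Take $B=(1+\theta/2)A$ if $A>0$. If $A$ is singular, take $B=A+\delta\,\Id$ with $\delta$ small, using Proposition \ref{density}(ii). This splits $G(u)$ and $G_0(u)$ into countably many pieces. Keep finitely many, cut them into parts of equal small measure, and discard the remainders.

By Proposition \ref{density}(i) and the monotonicity of $\sigma$, $\cG^\circ(u)$ is at most the expression in \eqref{Gint}. The admissible families $(\nu,E_j,(1-\theta)B_j)_{j\le m}$ give the reverse inequality as $\theta\to0$. The other assertions follow in the same way from Proposition \ref{density}.
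\end{proof}

\section{Upper compactness estimates}\label{upper}

For $u\in\cU$, let $\cU_\rho(u)\doteq\{v\in\cU\ |\ \|v-u\|_{\mathbf L^\infty}<\rho\}$.

\begin{proposition}\label{local}
For every $u\in\cU$,
\[
\inf_{\rho>0}\ \limsup_{\eps\to0}\ \eps^N\cH_\eps(\nabla\cU_\rho(u))\le\cG(u).
\]
\end{proposition}

\begin{proof}
\step1 Fix $\theta\in\,]0,1[$. Take $I'$ and $\psi$ as in the proof of Proposition \ref{limit}, and $\nu$, $E_j$, $\bB=(B_1,\dots,B_{m'})$ as in Lemma \ref{steps}. By \eqref{subadd},
\begin{equation}\label{up1}
\nu\,\gamma(\bB)^{\frac1{N+1}}\le\big((1-\theta)^{-N}\cG(u)\big)^{\frac1{N+1}}+\theta|\Omega| .
\end{equation}
If $m'=0$, the left side is understood to be zero and no cubes are needed below.

By Lemma \ref{lusin}, almost every point of $\Omega$ lies in $G(u)$, in $G_0(u)$, or in $G_1\doteq\{x\in\Omega\ |\ y_u(x)\notin I_R\}$. Choose a compact $K\subset G_1$ with $|G_1\setminus K|\le\theta^4$. By Lemma \ref{regular}(i) and \eqref{outside}, for small $\rho$ all elements of $\cU_\rho(u)$ coincide on a neighbourhood of $K$.

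\step2 Let $x_0\in E_j$, put $y_0=y_u(x_0)$, and let $P$ be the second order Taylor polynomial of $u$ at $x_0$. Choose $\eta=\eta(x_0)>0$ such that
\[
A_u(x_0)+\eta\big(1+4\|D^2\psi\|_\infty\big)\Id\le B_j .
\]
By Lemma \ref{regular}(i)-(ii), there are a ball $V\subset\Omega$ centred at $x_0$ and $\rho(x_0)>0$ with the following property. On $V$, each $v\in\cU_{\rho(x_0)}(u)$ is a minimum of functions $\mathrm{const}+c(y,\cdot)$ whose Hessians are at most $c_{xx}(y_0,x_0)+\eta\,\Id$. Hence
\[
D^2(v-P)\le A_u(x_0)+\eta\,\Id\qquad\text{on }V .
\]
Choose $r(x_0)$ so that every cube of side $r\le r(x_0)$ containing $x_0$ lies in $V$, and $|u-P|\le\eta r^2/2$ on it.

Select cubes $Q$ by Lemma \ref{cubes}, with $\delta=\theta^4$. Let $Q'$ and $\psi_Q$ be the copies of $I'$ and $\psi$ in $Q$. Take $\rho$ smaller than all the numbers $\rho(x_Q)$ and $\eta(x_Q)r^2/2$. For $v\in\cU_\rho(u)$, with $P$ and $\eta$ those of $x_Q$, define on $Q$
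\[
w=\min\{v-P+2\eta r^2(1-2\psi_Q),\ 0\}.
\]
Since $|v-P|\le\eta r^2$, this function vanishes near $\partial Q$, and $\nabla w=\nabla v-\nabla P$ on $Q'$. By the choice of $\eta$, it belongs to $\cW(B_{j(Q)},Q)$. Therefore the restriction of $\nabla\cU_\rho(u)$ to $\bigcup Q'$ lies in a translate of a restriction of $\prod_Q\cK(B_{j(Q)},Q)$.

\step3 The set $E=\Omega\setminus(K\cup\bigcup Q')$ has measure at most $(3+|\Omega|)\theta^4$. Split $\cU$ by Lemma \ref{split}. In each class, the gradients have diameter at most $C\theta\eps$ in $\mathbf L^1(E)$, with $C$ independent of $\theta$. By (E3), (E4) and \eqref{repeat},
\[
\limsup_{\eps\to0}\eps^N\cH_{(1+C\theta)\eps}(\nabla\cU_\rho(u))\le C\theta^N+\nu^{N+1}\gamma(\bB).
\]
We conclude by \eqref{up1}, letting $\theta\to0$.
\end{proof}

\begin{corollary}\label{upcor}
There is $u_*\in\cU$ such that $\limsup_{\eps\to0}\eps^N\cH_\eps(\nabla\cU)\le\cG(u_*)$.
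\end{corollary}

\begin{proof}
Otherwise, by Proposition \ref{local}, every point of $\cU$ has a neighbourhood whose upper limit is strictly smaller than that of $\cU$. Finitely many of them cover $\cU$, which contradicts (E4).
\end{proof}

\section{Lower compactness estimates}\label{lower}

Set $\underline\Gamma\doteq\liminf_{\eps\to0}\eps^N\cH_\eps(\nabla\cU)$.

\subsection{Controllability near a given solution}

\begin{proposition}\label{control}
If $u_0\in\cL$ and $\Lip[u_0]<M$, then $\underline\Gamma\ge\cG(S_Tu_0)$.
\end{proposition}

\begin{proof}
Let $u=S_Tu_0$, and take an admissible family for $u$. After decreasing $\nu$ and the $B_j$ by arbitrarily small amounts, we may assume that $|E_j|=\nu$, that all $E_j$ lie in a regular set $K$, and that
\[
A_u\ge B_j+3\kappa\,\Id\quad\text{on }E_j
\]
for some $\kappa>0$. Fix $\theta\in\,]0,1/2[$ and put $\eta=\kappa\theta^2/6$.

\step1 There is $\beta\in\,]0,M-\Lip[u_0]]$ such that the conditions
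\begin{equation}\label{almost}
\dist(x,K)\le\beta,\qquad u_0(z)+c(z,x)\le u(x)+\beta(R+1)
\end{equation}
imply
\begin{equation}\label{slack}
z\in\intr I_R,\qquad c\text{ is $C^2$ near }(z,x),\qquad |\nabla_{\!y}c(z,x)|<M .
\end{equation}
Indeed, \eqref{slack} defines an open set. It contains $(y_u(x),x)$ for each $x\in K$, because there $\nabla_{\!y}c=-\nabla u_0$. As $\beta\to0$, pairs satisfying \eqref{almost} stay bounded and accumulate only at these points, by the uniqueness of feet.

\step2 Select cubes $Q\subset\Omega$ of side $r$ by Lemma \ref{cubes}, for a function $r(\cdot)$ to be determined in this step. We require $\sqrt Nr\le\beta$ and $2\eta r^2\le\beta$. Let $Q'$ be the closed concentric cube of side $(1-2\theta)r$, and let $P_Q$ be the second order Taylor polynomial of $u$ at $x_Q$. Take arbitrary functions
\begin{equation}\label{targets}
w_Q\in\cW(B_{j(Q)},\intr Q'),\qquad |w_Q|\le\eta r^2 .
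\end{equation}
Define $f$ on $D\doteq\bigcup Q'$ by $f=P_Q+w_Q$ on $Q'$. We claim that $r(\cdot)$ can be chosen so that, for all choices of the $w_Q$:
\begin{itemize}
\item[(a)] $|f-u|\le2\eta r^2$ on $D$;
\item[(b)] for each $x\in D$, there is $y$ such that $x$ maximizes $f-c(y,\cdot)$ on $D$, and
\[
f(x)-c(y,x)\ge u_0(y)-\beta d(y).
\]
\end{itemize}

Fix $Q$ and write $x_0=x_Q$, $y_0=y_u(x_0)$. Choose open balls $V$ and $W$ centred at $x_0$ and $y_0$, depending only on $x_0$, such that
\[
c_{xx}\ge c_{xx}(y_0,x_0)-\kappa\,\Id\ \text{ on }W\times V,\qquad |u-P_Q|\le\frac\eta N|\cdot-x_0|^2\ \text{ on }V .
\]
For small $r$ we have $Q\subset V$, which gives (a).

Let $F=P_Q+w_Q$ on $\R^N$, $x\in Q'$ and $p\in D^+F(x)$. By \eqref{size}, $|p-\nabla u(x_0)|=O(r)$. Since $c_{xy}(y_0,x_0)$ is invertible, for small $r$ there is $y\in W$ with
\[
\nabla_{\!x}c(y,x)=p,\qquad |y-y_0|=O(r).
\]
The constants here depend only on $x_0$ and the fixed data. On $V$ we have
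\[
D^2(F-c(y,\cdot))\le B_{j(Q)}-A_u(x_0)+\kappa\,\Id\le-2\kappa\,\Id,
\]
and therefore
\begin{equation}\label{concave}
F(x')-c(y,x')\le f(x)-c(y,x)-\kappa|x'-x|^2\qquad\forall\,x'\in V .
\end{equation}
We now show that $f(x')-c(y,x')\le f(x)-c(y,x)$ for all $x'\in D$.

\smallskip\noindent
Case 1: $x'\in Q'$. This follows at once from \eqref{concave}.

\smallskip\noindent
Case 2: $x'\in V\setminus Q'$. Then $x'\notin Q$, so $|x'-x|\ge\theta r$ and $|x'-x_0|\le2\sqrt N\theta^{-1}|x'-x|$. By (a),
\[
f(x')\le F(x')+\frac\eta N|x'-x_0|^2+2\eta r^2\le F(x')+\kappa|x'-x|^2,
\]
and \eqref{concave} applies again.

\smallskip\noindent
Case 3: $x'\notin V$. As $u_0$ is differentiable at $y_0$, a minimizing curve with foot $y_0$ must have $p(0)=\nabla u_0(y_0)$. So $y_0$ is a foot of $x_0$ only. By compactness, there is $\delta_0=\delta_0(x_0)>0$ such that
\[
u-c(y_0,\cdot)\le u_0(y_0)-\delta_0\qquad\text{on }\overline\Omega\setminus V .
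\]
As $r\to0$, we have $y\to y_0$ and $f(x)-c(y,x)\to u_0(y_0)$, uniformly in $x$ and $w_Q$. Together with (a), this settles Case 3 for $r$ below a threshold depending only on $x_0$ and the fixed data.

The same limits give the inequality in (b), since $d(y_0)>0$. The claim is proved.

\step3 Define
\[
g(z)=\max_{x\in D}\{f(x)-c(z,x)\},\qquad v_0=\max\{g,\ u_0-\beta d\}.
\]
Suppose that $g(z)\ge u_0(z)-\beta d(z)$, and let $x$ attain the maximum defining $g(z)$. By (a), the pair $(z,x)$ satisfies \eqref{almost}, hence \eqref{slack}. This has two consequences.

First, $v_0=u_0-\beta d=0$ outside $\intr I_R$. Second, at each point the locally Lipschitz function $v_0$ is touched from below either by the $M$-Lipschitz function $u_0-\beta d$, or by a function $f(x)-c(\cdot,x)$ whose gradient there has norm less than $M$. So $|\nabla v_0|\le M$ almost everywhere, and $v_0\in\cL$.

Since $v_0\ge g$, we have $S_Tv_0\ge f$ on $D$. For $x\in D$ and $y$ as in (b), we have $v_0(y)=g(y)=f(x)-c(y,x)$. Hence
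\[
S_Tv_0=f\qquad\text{on }D .
\]

\step4 Divide each $Q'$ into $k^N$ equal cubes $b$. By \eqref{size}, for $k$ large, every sum of elements of the classes $\cW(B_{j(Q)},b)$, one for each $b\subset Q'$, satisfies \eqref{targets}. So the restriction of $\nabla\cU$ to $D$ contains a translate of the product of all the sets $\cK(B_{j(Q)},b)$. By \eqref{repeat},
\[
\underline\Gamma\ge\big((1-2\theta)^Nnr^N\big)^{N+1}\gamma(\bB).
\]
As $nr^N$ is arbitrarily close to $\nu$ and $\theta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Data with maximal Lipschitz constant}

\begin{proposition}\label{lsc}
For $u_0\in\cL$, set $u=S_Tu_0$ and $u^\lambda=S_T(\lambda u_0)$. Then $\cG(u)\le\liminf_{\lambda\uparrow1}\cG(u^\lambda)$.
\end{proposition}

\begin{proof}
\step1 Take an admissible family for $u$. Decreasing $\nu$ slightly, we may assume that all $E_j$ lie in a regular set $K$, with associated map $\mathsf y$. For $\lambda$ near $1$, the implicit function theorem gives $C^1$ maps $\Xi_\lambda$ on a fixed neighbourhood of $K$ such that
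\[
\nabla_{\!y}c(\mathsf y(x),\Xi_\lambda(x))=\lambda\nabla_{\!y}c(\mathsf y(x),x),
\]
and $\Xi_\lambda\to\mathrm{id}$ in $C^1$ as $\lambda\to1$. In particular, they are diffeomorphisms near $K$. Let $K_\lambda$ be the closed set of those $x\in K$ for which $\mathsf y(x)$ is a foot of $\Xi_\lambda(x)$ for $\lambda u_0$.

\step2 We claim that each $x_0\in K$ belongs to $K_\lambda$ for all $\lambda<1$ close to $1$. Let $y_0=\mathsf y(x_0)$. Take a small closed ball centred at $y_0$ on which Lemma \ref{regular}(iii) holds. By Lemma \ref{regular}(i), it contains all feet of $\Xi_\lambda(x_0)$ for $\lambda u_0$ when $\lambda$ is close to $1$. On this ball, write
\[
\lambda u_0+c(\cdot,\Xi_\lambda(x_0))=\lambda\big[u_0+c(\cdot,x_0)\big]+\big[c(\cdot,\Xi_\lambda(x_0))-\lambda c(\cdot,x_0)\big].
\]
The first bracket exceeds its value at $y_0$ by at least $\kappa|y-y_0|^2$. The second has zero gradient at $y_0$, and its Hessian tends to zero uniformly. So the minimum is attained at $y_0$, which proves the claim. By dominated convergence, $|K\setminus K_\lambda|\to0$.

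\step3 Almost everywhere on $\Xi_\lambda(K_\lambda)$, we have $y_{u^\lambda}=\mathsf y\circ\Xi_\lambda^{-1}$. Comparing derivatives at density points and using \eqref{Dy}, we get
\[
A_{u^\lambda}(\Xi_\lambda(x))=-c_{xy}(\mathsf y(x),\Xi_\lambda(x))\,D\mathsf y(x)\,D\Xi_\lambda(x)^{-1}\qquad\text{for a.e. }x\in K_\lambda .
\]
The right side tends to $A_u(x)$ uniformly on $K$. Hence, for each $t\in\,]0,1[$ and $\lambda$ close to $1$, the family
\[
\big(t\nu,\ \Xi_\lambda(E_j\cap K_\lambda),\ tB_j\big)
\]
is admissible for $u^\lambda$ after the removal of null sets. Letting $t\to1$ concludes the proof.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{main} and \ref{weyl}}

\step1 Since $\Lip[\lambda u_0]<M$ for $0<\lambda<1$, Propositions \ref{control} and \ref{lsc} give $\underline\Gamma\ge\cG(u)$ for every $u\in\cU$. With Corollary \ref{upcor}, this yields
\begin{equation}\label{final}
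\lim_{\eps\to0}\eps^N\cH_\eps(\nabla\cU)=\max_{u\in\cU}\cG(u),\qquad
\lim_{\eps\to0}\eps^N\cH^\circ_\eps(\nabla\cU)=\max_{u\in\cU}\cG^\circ(u).
\end{equation}
Both limits are finite by Lemma \ref{split}. Theorem \ref{weyl} follows from \eqref{Gint} and Proposition \ref{density}(ii).

\step2 The $\mathbf W^{1,1}$ distance dominates the $\mathbf L^1$ distance of the gradients. Conversely, intersecting a cover of $\nabla\cU$ with the classes of Lemma \ref{split} gives
\[
\cH_{\eps+|\Omega|(\eps/\theta)^2}\big(\cU-S_T0\ \big|\ \mathbf W^{1,1}(\R^N)\big)\le\cH_\eps(\nabla\cU)+C(\theta/\eps)^N .
\]
As $\theta$ is arbitrary, the first limit in \eqref{final} equals $\Gamma_{[R,M,T]}$. This proves Theorem \ref{main}(i). Part (iii) follows from Lemma \ref{steps} and Proposition \ref{density}(ii).

\step3 The data $\pm Md$ belong to $\cL$, and $|u_0|\le Md$ for every $u_0\in\cL$. So $S_t(\cL)$ is a singleton exactly when $S_t(Md)=S_t(-Md)$. The set of such times is closed, by continuity in $t$, and does not contain $0$. By the semigroup property, it is either empty or a half-line. Hence $T^*>0$, and this set is $[T^*,+\infty[$.

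Now let $T<T^*$. By dilation and mollification, smooth data are dense in $\cL$. So there are smooth $u_0,\tilde u_0\in\cL$ such that $u\doteq S_Tu_0<S_T\tilde u_0$ on a nonempty open set. The feet of its points for $u_0$ lie in $\intr I_R$, because $u_0=\tilde u_0$ elsewhere. By Lemma \ref{regular}(iv), almost all of these points belong to $G(u)$. Thus $J>0$, and Theorem \ref{main}(ii) follows from (iii). \qed

\subsection{Proof of Corollary \ref{examples}}

\noindent(a) The assumptions hold with $\alpha=2$, and $L=\frac12|q|^2+W$. Suppose that $x$ has a foot in $I_R$ for some $u_0\in\cL$. By \eqref{transv} and conservation of $H$, we have $H\le-1$, hence $W\ge1$, along the minimizing curve. Therefore $x\in\supp W$ and $S_Tu_0(x)\ge T-MR$.

On the other hand, for $T\ge1$ a curve can rest at a fixed point outside $\supp W$ until time $T-1$, and then move straight to $x$. Its cost is bounded independently of $T$, $u_0$ and $x\in\supp W$. So for large $T$ no foot lies in $I_R$, and $\cU$ is a singleton by \eqref{outside}.

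\medskip\noindent(b) At $x=tDH(0)$, we have $S_t(-Md)(x)\le-MR-tH(0)<-tH(0)=S_t0(x)$.

\medskip\noindent(c) By Theorem \ref{main}(iii), it suffices to estimate $J$. Put $\ell=R+\sqrt{MRT}$. Here $c(y,x)=|x-y|^2/(2T)$, so $Dy_u=TA_u$, and $y_u$ is the gradient of the convex function $|x|^2/2-Tu$.

Comparing the foot with $y=x$ gives $|x-y_u(x)|^2\le4MRT$. Hence $G(u)\subset[-2\ell,2\ell]^N$. The monotone map $y_u$ is injective on $G(u)$, where its derivative is positive definite, and sends $G(u)$ into $I_R$. The area formula and integration along coordinate lines give
\[
\int_{G(u)}\det Dy_u\,dx\le(2R)^N,\qquad\int_{G(u)}\tr Dy_u\,dx\le2NR\,(4\ell)^{N-1}.
\]
By H\"older's inequality,
\[
\Big(\int_{G(u)}\Phi(A_u)\Big)^{N+1}\le T^{-N}\Big(\int_{G(u)}\det Dy_u\Big)^{\frac12}\Big(\int_{G(u)}\tr Dy_u\Big)^{\frac N2}|G(u)|^{\frac{N+1}2}\le C_N\Big(\frac RT\Big)^N\ell^{N^2}.
\]

If $T\le R/M$, then $\ell\le2R$, and $u_0=0$ gives the matching lower bound. If $T>R/M$, let
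\[
a=\sqrt{\frac M{RT}},\qquad g(y)=\frac{a|y|^2-MR}2,\qquad u_0(y)=\min\big\{0,\max\{g(y),M(|y|-R)\}\big\}.
\]
Then $u_0\in\cL$, $u_0\ge\min\{0,g\}$, and $u_0=g$ for $|y|\le R/2$. For $|x|<\ell/2=(1+aT)R/2$, the function $g+c(\cdot,x)$ is minimal at $x/(1+aT)$, with value
\[
-\frac{MR}2+\frac{a|x|^2}{2(1+aT)}<0 .
\]
So this value equals $u(x)\doteq S_Tu_0(x)$. The ball $\{|x|<\ell/2\}$ therefore lies in $G(u)$, with $A_u=\frac R{T\ell}\,\Id$ on it. This gives $J\ge C_N^{-1}(R/T)^N\ell^{N^2}$. \qed

\end{document}
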